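\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oJ}{\overline{J}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\adj}{adj}
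\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title[The Prym fibration of a very good cubic fourfold]{Conductors and the compactified Prym fibration of a very good cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth cubic fourfold is very good if each of its hyperplane sections contains a very good line. Dutta and Marquand proved that the intermediate Jacobian fibration of such a fourfold has a hyperk\"ahler compactification fibered in compactified Prym varieties. We give a direct proof, in which smoothness comes from the fact that a nontrivial line bundle of degree zero on a smooth curve has no sections. It shows that the relative compactified Prym variety is smooth as it stands, with no need to normalize.
\end{abstract}
\maketitle

\subsection{The introduction}
Let $X\subset\bP^5$ be a smooth complex cubic fourfold. Its hyperplane sections are parametrized by $B\coloneqq(\bP^5)^\vee$. The smooth ones form $U\coloneqq B\setminus X^\vee$, and those with at most one node form $U_1\coloneqq B\setminus\Sing(X^\vee)$. The family of intermediate Jacobians over $U$ extends to a semi-abelian scheme $\pi_{U_1}\colon J_{U_1}\to U_1$, which carries a holomorphic symplectic form $\sigma_{U_1}$ vanishing on the fibers \cite{DonMar}, \cite[\S1]{LSV}.

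For \textbf{general} $X$, Laza, Sacc\`a and Voisin \cite{LSV} used compactified Prym varieties to compactify $J_{U_1}$ to a hyperk\"ahler manifold of $OG10$-type. For arbitrary $X$, Sacc\`a \cite{Sac} obtained a hyperk\"ahler compactification from the minimal model program, which does not describe the special fibers. The purpose of this note is to give a simpler proof of the following result of Dutta and Marquand \cite[Theorem 1]{DuMa}.

\begin{theorem}\label{thm:main}
If $X$ is a very good cubic fourfold, then $J_{U_1}$ is a dense open subset of a smooth projective hyperk\"ahler manifold $\oJ$ of $OG10$-type, and $\pi_{U_1}$ extends to a Lagrangian fibration $\pi\colon\oJ\to B$. Every fiber of $\pi$ is the compactified Prym variety of an \'etale double cover of reduced, irreducible curves with planar singularities. In particular, every fiber is integral.
\end{theorem}

To explain the hypothesis, let $\ell$ be a line on a hyperplane section $Y$ of $X$. Projection from $\ell$ gives a conic bundle $\mathrm{Bl}_\ell Y\to\bP^2$. Its discriminant is a plane quintic $C$, and the lines in the singular conics form a double cover $\widetilde C\to C$.

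\begin{definition}[\cite{LSV,DuMa}]
The line $\ell$ is \textbf{very good} if all the conics have rank at least $2$, so that $\widetilde C\to C$ is \'etale, and $C$ and $\widetilde C$ are irreducible curves. The fourfold $X$ is \textbf{very good} if each of its hyperplane sections contains such a line.
\end{definition}

By \cite{MV1}, this excludes exactly the fourfolds that contain a plane or a cubic scroll, or have a hyperplane section with a singularity of corank $3$. We will only use the definition.

Write $\sF^0$ for the variety of pairs $(H,\ell)$, where $H\in B$ and $\ell$ is a very good line on $X\cap H$. The covers $\widetilde C\to C$ form a family over $\sF^0$, with a relative compactified Prym variety $\oP_{\sF^0}\to\sF^0$. The heart of the matter is the following.

\begin{proposition}\label{prop:smooth}
For every smooth cubic fourfold $X$, the variety $\oP_{\sF^0}$ is smooth.
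\end{proposition}

Theorem \ref{thm:main} follows by descending $\oP_{\sF^0}$ to $B$. We do this for all very good cubics at once, so that the deformation type can be read off from the general one.

\subsection{The new input}
In \cite{LSV}, smoothness is deduced from the fact that the hyperplane sections of a general $X$ deform their singularities versally. This fails for some very good cubics: a section may have an $E_6$ singularity \cite{MV2}, whose Tjurina number exceeds $\dim B$. The proof in \cite{DuMa} is therefore global. It computes the group of sections of the fibration using \cite{DMS}, compares Picard ranks with a minimal model to show that the normalized Prym model is $\bQ$-factorial, and concludes by a theorem on terminal symplectic varieties \cite{GLR}.

However, the local smoothness criterion of \cite{FGS,LSV} only asks for versality \emph{modulo the conductor} of $C$. We observe that this always holds. The tangent space of $B$ is the space $H^0(C,\omega_C\otimes\eta)$ of Prym differentials, where $\eta$ is a line bundle of order two. Because $\widetilde C$ is irreducible, $\eta$ stays nontrivial on the normalization of $C$, and so the conductor imposes independent conditions on this space (Proposition \ref{prop:conductor}). This replaces all of the global tools just listed.

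\subsection{The model}\label{sec:model}
We recall what we need about compactified Prym varieties. Let $\sC\to T$ be a family of integral plane quintics over a smooth base. Let $\widetilde\sC\to\sC$ be an \'etale double cover, with involution $\iota$, such that the fibers of $\widetilde\sC\to T$ are integral. The relative compactified Jacobian of $\widetilde\sC$, which parametrizes torsion free sheaves of rank $1$ and degree $0$, has the involution $\tau\colon E\mapsto\iota^*E^\vee$. The \textbf{relative compactified Prym} $\oP_T$ is the component of the fixed locus of $\tau$ containing the zero section.

Let $C=\{\Delta=0\}$ be the quintic over $t\in T$, with normalization $n\colon\widehat C\to C$ and conductor ideal $\fc\subset\sO_C$. Recall that $\fc\,\omega_C=n_*\omega_{\widehat C}$, and that the partial derivatives of $\Delta$ lie in $\fc$. A tangent vector at $t$ deforms the equation to $\Delta+\epsilon\dot\Delta$, where $\dot\Delta|_C$ is well defined modulo these derivatives. Taking the class of $\dot\Delta$ thus gives a linear map
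\[
\kappa_t\colon \mathrm{T}_tT\longrightarrow H^0\bigl(C,\sO_C(5)\otimes\sO_C/\fc\bigr).
\]

\begin{theorem}[{\cite[\S4, in particular Proposition 4.10 and Theorem 4.20]{LSV}}]\label{thm:LSV}
\leavevmode
\begin{enumerate}
\item The morphism $\oP_T\to T$ is projective and flat, has integral fibers of dimension $5$, and commutes with base change. The line bundles form an open subset $P_T\subset\oP_T$, which is a smooth group scheme over $T$ with connected fibers.
\item If $\kappa_t$ is surjective, then $\oP_T$ is smooth along its fiber over $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
These are general facts about \'etale double covers of integral curves with planar singularities; for (1) see also \cite[\S1.1]{Yu}. In \cite{LSV} the hypothesis of (2) is phrased as transversality to the space $V(C)$ of first order deformations of $C$ that lie locally in the conductor. Here is why this space appears. Over the semi-universal deformation of $C$, the compactified Prym is smooth, being a component of the fixed locus of an involution of a smooth space. By Fantechi--G\"ottsche--van Straten \cite{FGS}, every torsion free sheaf of rank $1$ on $\widetilde C$ extends along every direction in $V(C)$, and averaging over $\tau$ makes such an extension tangent to the Prym. So if $\kappa_t$ is onto, the base change to $T$ is transverse.
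\end{remark}

The curves $\widetilde C$ have arithmetic genus $11$, and $\sO(1)$ has degree $10$ on them. Hence the condition $H^0(E(1))\neq0$ defines a relative theta divisor on the compactified Jacobian. It is $\iota^*$-invariant, and it is relatively ample \cite{Est}. Let $\Theta$ be the restriction of its line bundle to $\oP_T$. When $C$ is smooth, $\iota^*$ acts on the Prym variety as $-1$, so $\Theta$ is symmetric there; it induces twice the principal polarization \cite{Mum}.

Finally, suppose $\ell$ is a very good line on a smooth cubic threefold $Y$. Then $C$ is smooth, and the incidence correspondence between $\widetilde C$ and $Y$ identifies the Prym variety with the intermediate Jacobian of $Y$, as principally polarized abelian varieties \cite[Th\'eor\`eme 2.1]{Bea}. This identification works in families, and we call it \textbf{Mumford's isomorphism}.

\subsection{The smoothness of the Prym model}
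Let $X$ be any smooth cubic fourfold and let $\ell$ be a very good line on $Y=X\cap H$. Choose coordinates $(x,u,v)=(x_0,x_1,x_2,u,v)$ on $H$ with $\ell=\{x=0\}$. Every cubic form $\phi$ vanishing on $\ell$ determines a symmetric matrix $M_\phi$ of forms in $x$ by
\begin{equation}\label{eq:matrix}
\phi(wx,u,v)=w\cdot(u,v,w)\,M_\phi(x)\,(u,v,w)^{\mathsf t}.
\end{equation}
For the equation $f$ of $Y$, this is the matrix of the conic bundle. We write
\[
M\coloneqq M_f=\begin{pmatrix}a&b&d\\ b&c&e\\ d&e&g\end{pmatrix},\qquad \Delta\coloneqq\det M,\qquad D\coloneqq b^2-ac,
\]
where $a,b,c$ are linear, $d,e$ are quadratic and $g$ is cubic. The irreducible quintic $C=\{\Delta=0\}$ is reduced: otherwise it would be five times a line, and its \'etale double cover would split. So $C$ and $\widetilde C$ are integral.

Since $M$ has corank $1$ at every point of $C$, its cokernel is a line bundle $\sL$ on $C$:
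\[
0\longrightarrow\sO_{\bP^2}(-1)^{2}\oplus\sO_{\bP^2}(-2)\xrightarrow{\ M\ }\sO_{\bP^2}^{2}\oplus\sO_{\bP^2}(1)\xrightarrow{(z_1,z_2,z_3)}\sL\longrightarrow0 .
\]
The left term has no $H^0$ or $H^1$, so $z_3x_0,z_3x_1,z_3x_2,z_1,z_2$ is a basis of $H^0(C,\sL)$. In particular $z_3\neq0$, and we get a morphism
\[
\nu=(z_3x:z_1:z_2)\colon C\to H\qquad\text{with}\qquad \nu^*\colon H^0(H,\sO(1))\xrightarrow{\ \sim\ }H^0(C,\sL).
\]
The column vector $z=(z_1,z_2,z_3)^{\mathsf t}$ generates the kernel of $M$ on $C$, so $\nu$ sends a point to the vertex of its conic. The adjugate matrix $\adj M|_C$ is symmetric and nowhere zero, and its columns lie in this kernel. It therefore equals $zz^{\mathsf t}$ times a nowhere vanishing section of $\sL^{-2}(4)$. Using this section to identify $\sL^2$ with $\sO_C(4)$, we have
\begin{equation}\label{eq:adj}
\adj M|_C=zz^{\mathsf t},\qquad\text{and in particular}\qquad z_3^2=-D|_C .
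\end{equation}

\begin{proposition}\label{prop:conductor}
The threefold $Y$ is smooth along $\ell$, and the restriction map $H^0(C,\sL)\to H^0(C,\sL/\fc\sL)$ is surjective.
\end{proposition}

\begin{proof}
By \eqref{eq:adj}, $D$ is nonzero at a general point of $C$. The two lines over such a point meet $\{w=0\}$ in the two distinct roots of $au^2+2buv+cv^2$. As $\widetilde C$ is irreducible, it follows that
\begin{equation}\label{eq:square}
D/x_0^2\ \text{ is not a square in the function field }\bC(C).
\end{equation}
If $Y$ were singular at a point of $\ell$, which we may take to be $(u:v)=(1:0)$, then $a=0$ and $D=b^2$. This contradicts \eqref{eq:square}.

Since $\omega_C=\sO_C(2)$, we can write $\sL=\omega_C\otimes\eta$ with $\eta^2=\sO_C$. If $n^*\eta$ were trivial, then $z_3$ would give a section of $n^*\sO_C(1)$ whose square is a nonzero constant times $D$, again contradicting \eqref{eq:square}. So $n^*\eta$ is nontrivial of degree $0$, and by Serre duality
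\[
H^1(C,\fc\sL)=H^1(\widehat C,\omega_{\widehat C}\otimes n^*\eta)=H^0(\widehat C,n^*\eta^{-1})^\vee=0.\qedhere
\]
\end{proof}

By the first assertion, $N_{\ell/Y}$ is a subbundle of $\sO_\ell(1)^3$ of rank $2$ and degree $0$. It is thus $\sO^2$ or $\sO(1)\oplus\sO(-1)$, and
\begin{equation}\label{eq:unobstructed}
H^1(\ell,N_{\ell/Y})=0 .
\end{equation}
Being very good is an open condition on $(Y,\ell)$, since the rank condition is open and so is integrality in a flat proper family. Hence $\sF^0$ is open in the relative Fano scheme of lines, and $\sF^0\to B$ is smooth by \eqref{eq:unobstructed}.

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
By Theorem \ref{thm:LSV}(2), it suffices to show that $\kappa_{(H,\ell)}$ is surjective. By \eqref{eq:adj}, the derivative of the determinant at $M$ in a direction $M'$, restricted to $C$, is $\tr(\adj M\cdot M')=z^{\mathsf t}M'z$. Substitute $(u,v,w)=z^{\mathsf t}$ in \eqref{eq:matrix}. We find that the discriminant $\Delta+\epsilon\dot\Delta$ of $f+\epsilon\phi$ satisfies
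\begin{equation}\label{eq:variation}
\nu^*\phi=z_3\cdot z^{\mathsf t}M_\phi z=z_3\,\dot\Delta\quad\text{on }C.
\end{equation}
Differentiating \eqref{eq:matrix} for $\phi=f$ before substituting, and using $Mz=0$, we find likewise
\begin{equation}\label{eq:partials}
\nu^*f_{x_i}=z^{\mathsf t}\frac{\partial M}{\partial x_i}z=\Delta_{x_i},\qquad \nu^*f_u=\nu^*f_v=0\quad\text{on }C.
\end{equation}

Write $H=\{y=0\}$ and $X=\{F=0\}$ with $F\equiv f+yq \pmod{y^2}$, where $q$ is a quadratic form on $H$. By \eqref{eq:partials}, $\nu$ maps $\Sing C$ into $\Sing Y$. A singular point of $Y$ does not lie on $\ell$, by Proposition \ref{prop:conductor}. It does not lie on $\{q=0\}$ either, because $X$ is smooth. Hence $z_3$ and $\nu^*q$ are invertible near $\Sing C$, which is the support of $\sO_C/\fc$.

Now let $h$ be any linear form on $H$. The hyperplane $y=\epsilon h$ cuts out the cubic $f+\epsilon qh$. Since $\sF^0\to B$ is smooth, $\ell$ deforms to a line $x_i=\epsilon\lambda_i(u,v)$ on this cubic. In the coordinates $(x_i-\epsilon\lambda_i,u,v)$ the line is constant, and the cubic becomes $f+\epsilon\phi$ with $\phi=qh+\sum_i\lambda_if_{x_i}$. For this tangent vector to $\sF^0$, equations \eqref{eq:variation} and \eqref{eq:partials} give
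\[
z_3\,\dot\Delta=\nu^*q\cdot\nu^*h+\sum_i\nu^*\lambda_i\cdot\Delta_{x_i},\qquad\text{hence}\qquad \dot\Delta\equiv\frac{\nu^*q}{z_3}\cdot\nu^*h\pmod{\fc}.
\]
The factor $\nu^*q/z_3$ is invertible modulo $\fc$, and $\nu^*h$ runs through all of $H^0(C,\sL)$. So $\kappa_{(H,\ell)}$ is surjective by Proposition \ref{prop:conductor}.
\end{proof}

\subsection{The descent}
It remains to forget the line. This is done with the theta divisor, as in \cite[\S5]{LSV}. Since only general cubics are treated there, we give a full argument. It rests on a standard variant of the Matsusaka--Mumford theorem \cite{MM}.

\begin{lemma}\label{lem:extend}
Let $Z_1\to R$ and $Z_2\to R$ be flat projective morphisms with integral fibers between smooth irreducible varieties, and let $N_i$ be a relatively ample line bundle on $Z_i$. Suppose that the generic fibers have trivial canonical bundle, and that $\varphi$ is an isomorphism between them identifying $N_1$ with $N_2$. Then $\varphi$ extends to an isomorphism $Z_1\to Z_2$, and $\varphi^*N_2\otimes N_1^{-1}$ is pulled back from $R$.
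\end{lemma}

\begin{proof}
By flatness and integrality of the fibers, a prime divisor of $Z_i$ that does not dominate $R$ is the pullback of a divisor of $R$. So a line bundle on $Z_i$ that is trivial on the generic fiber comes from $R$. This reduces the second claim to the first, which is local on $R$. It also allows us to assume that $R$ is affine and that both $K_{Z_i}$ are trivial.

Let $W$ be a resolution of the closure of the graph of $\varphi$. A trivializing section of $K_{Z_i}$ pulls back to a generator of the free $\sO(R)$-module $H^0(W,K_W)$, which vanishes exactly on the exceptional divisors of $W\to Z_i$. Two generators differ by a unit. Thus both maps contract the same divisors, and $\varphi$ is an isomorphism in codimension one. After shrinking $R$ around any given point, $\varphi$ identifies $N_1$ with $N_2$, and hence identifies the rings $\bigoplus_{m\geq 0}H^0(Z_i,N_i^m)$. Taking $\Proj$ gives the extension.
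\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:unobstructed}, the space of triples $(X',H,\ell)$, with $X'$ a smooth cubic fourfold and $\ell$ a very good line on $X'\cap H$, is smooth over the space of pairs $(X',H)$. Its image is open and $B$ is proper, so the very good cubics form an open subset $V\subset|\sO_{\bP^5}(3)|$. Let $T\to S\coloneqq V\times B$ be the resulting smooth surjection. The morphism $\oP_T\to V$ is flat, and its fibers are smooth by Proposition \ref{prop:smooth}, so it is smooth. Let $N$ be $\Theta^2$, twisted by a line bundle from $T$ so as to be trivialized along the zero section.

\emph{Step 1: $\oP_T$ descends to $S$.} Let $(Z_i,\Theta_i,N_i)$, for $i=1,2$, be the two pullbacks of $(\oP_T,\Theta,N)$ to $R\coloneqq T\times_ST$. Then $R$, $Z_1$ and $Z_2$ are smooth. Over the dense open subset of $R$ where the cubic threefold is smooth, Mumford's isomorphism identifies both $Z_i$ with the family of intermediate Jacobians. This gives an isomorphism $\varphi$ between them that satisfies the cocycle condition. Over each generic point of $R$, the line bundle $\varphi^*\Theta_2\otimes\Theta_1^{-1}$ is symmetric and lies in $\Pic^0$, so its square is trivial. By Lemma \ref{lem:extend}, applied to each component of $R$, the map $\varphi$ extends to an isomorphism $Z_1\to Z_2$. The cocycle condition persists by density.

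Since $\varphi$ preserves the zero section, the lemma also gives a unique isomorphism $\varphi^*N_2\simeq N_1$ compatible with the trivializations. By uniqueness, it too satisfies the cocycle condition. Faithfully flat descent is effective for schemes with a relatively ample line bundle \cite[\S6.1, Theorem 7]{BLR}. We obtain a flat projective morphism
\[
\overline{\sJ}\to S=V\times B\qquad\text{with}\qquad \overline{\sJ}\times_ST\simeq\oP_T ,
\]
which extends the family of intermediate Jacobians. As $\oP_T\to\overline{\sJ}$ is smooth and surjective, $\overline{\sJ}\to V$ is smooth. Let $\oJ$ be its fiber over $X$. This is a smooth projective variety, and the fibers of $\pi\colon\oJ\to B$ are those of $\oP_{\sF^0}\to\sF^0$. They are therefore integral compactified Prym varieties of the required kind.

\emph{Step 2: $\oJ$ is a symplectic compactification of $J_{U_1}$.} For $p\in\Sing C$ we saw that $z_3(p)\neq0$, so $D(p)\neq0$. Near $\nu(p)$, completing the square in $u,v$ writes $f$ as $-\Delta/D$ plus a nondegenerate quadratic form in two new variables. So if $Y$ has at most nodes, then so do $C$ and $\widetilde C$. Hence $P_{\sF^0}$ is semi-abelian over $\sF^0_1\coloneqq\sF^0\times_BU_1$, its fibers being connected subgroups of Jacobians of nodal curves. Over a normal base, a homomorphism of semi-abelian schemes extends uniquely from a dense open subset \cite[Proposition I.2.7]{FC}. Applying this to Mumford's isomorphism and its inverse gives an open immersion
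\[
J_{U_1}\times_{U_1}\sF^0_1\simeq P_{\sF^0_1}\subset\oJ\times_B\sF^0_1 .
\]
It respects the descent data over $U$, hence everywhere, and so it descends to an open immersion $J_{U_1}\subset\oJ$ over $B$.

The complement of $J_{U_1}$ has codimension at least $2$. Indeed, it is empty over $U$ and nowhere dense in each fiber over $U_1\setminus U$, while $\pi$ is flat and $B\setminus U_1$ has codimension at least $2$. So $\sigma_{U_1}$ extends to a holomorphic form $\sigma$ on $\oJ$. The zero divisor of $\sigma^5$ misses $J_{U_1}$, hence is empty, and $\sigma$ is symplectic. It vanishes on the fibers over $U$, and by continuity on the smooth locus of every fiber. Thus $\pi$ is Lagrangian.

\emph{Step 3: the deformation type.} For a sufficiently general $X'\in V$, the descent of the relative compactified Prym to $B$ is the manifold constructed in \cite[\S5]{LSV}, which is hyperk\"ahler of $OG10$-type \cite[Main Theorem]{LSV}. This manifold and $\oJ$ are fibers of the smooth projective family $\overline{\sJ}\to V$, and $V$ is connected. Therefore $\oJ$ is simply connected and $h^{2,0}(\oJ)=1$. By Step 2 it is a hyperk\"ahler manifold, and the same family shows that it is of $OG10$-type.
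\end{proof}

\subsection{The acknowledgments}
Theorem \ref{thm:main} is due to Dutta and Marquand \cite{DuMa}. The construction of the Prym model, its smoothness criterion and the idea of descending it by the theta divisor belong to \cite{LSV}, and the role of the conductor comes from \cite{FGS}. The determinantal description of $C$ and the Prym-canonical map $\nu$ are classical; see \cite{Bea}. The singularities of $Y$ and $C$, and their deformations, are compared in \cite{CML} and \cite[\S\S2--3]{LSV}. The vanishing in Proposition \ref{prop:conductor} is a twisted form of the classical independence of the adjoint conditions on a plane curve. What is added here is its use to verify the criterion for every smooth cubic fourfold and every very good line.

\end{document}
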